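\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Cell ideals and the Nagata--Higman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero or $p>n$, an associative algebra
satisfying $a^n=0$ is nilpotent. We show that the largest possible
nilpotency index grows quadratically with $n$ in all these
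characteristics: it is at most $2n^2$, and at most $n^2$ if $p>2n$.
This replaces Higman's bound $2^n-1$. In characteristic zero we lower
Razmyslov's bound $n^2$ to $\kappa(n+1)^2$, where $\kappa\approx 0.703$.
The proofs compare the ideal generated by an
antisymmetrizer with its twist by the sign character.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Fix an integer $n\ge2$, and let $k$ be a field of characteristic $p$,
where $p=0$ or $p>n$. By the theorem of Dubnov--Ivanov \cite{DI},
Nagata \cite{Nagata} and Higman \cite{Higman}, there is an integer $N$
such that every associative $k$-algebra (without 1) satisfying $a^n=0$
also satisfies $a_1a_2\cdots a_N=0$. The least such $N$ depends only on
$n$ and $p$, and we denote it by $N_p(n)$. No such $N$ exists when
$0<p\le n$. We estimate $N_p(n)$ in both of the cases in which it is
defined:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
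\item if $p=0$, then $N_0(n)\le\kappa(n+1)^2$ for an explicit constant
$\kappa<5/7$, and also $N_0(n)\le(4n^2+1)/5$;

\item if $p>n$, then $N_p(n)\le 2n^2$, and if $p>2n$, then
$N_p(n)\le n^2$.
\end{enumerate}
Statement (i) is Theorem \ref{thm:zero}, and (ii) is Theorem
\ref{thm:modular}.

Higman proved that $N_p(n)\le2^n-1$. In 1974 Razmyslov \cite{Raz}
obtained $N_0(n)\le n^2$. Kuzmin \cite{Kuzmin} showed that
$N_0(n)\ge n(n+1)/2$ and conjectured that equality holds; this is known
for $n\le4$ (see \cite{VL}, and \cite{DF} for a survey). As far as we
know, (i) is the first improvement of the leading constant in
Razmyslov's bound.

Razmyslov's proof uses the semisimplicity of the group algebra of
$\Sym_{n^2+1}$, so it also covers $p>n^2+1$. Lopatin \cite{Lopatin}
conjectured that the bound $n^2$ is valid for all $p>n$, but to our
knowledge no polynomial bound had been proved in that range. For
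algebras with $d$ generators there are the estimates of \cite{Lopatin}
and a bound of order $dn^4$, which Domokos \cite{Domokos} deduced from
work of Derksen and Makam \cite{DM}. These grow with $d$ and so do not
bound $N_p(n)$. Together with Kuzmin's inequality, (ii) settles the
order of growth: $N_p(n)$ lies between $n^2/2$ and $2n^2$ whenever it
is defined. We do not find its exact value. Kuzmin's conjecture is not
proved here, and Lopatin's is proved for $p>2n$, but only up to a factor
of 2 for $n<p<2n$.

Our description of the relevant ideals comes from Doty and Nyman \cite{DN} and H\"arterich
\cite{Har}. They identify the annihilator of an integral permutation
module with a cell ideal $J$ in Murphy's cell structure, and the
annihilator of the signed permutation module with the sign twist
$J^\sharp$. Razmyslov's idea, put in these terms, is that a nonzero
product in a nil algebra yields a combination $f$ of long cycles which
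is killed by both $J$ and $J^\sharp$. His argument uses only the fact
that all long cycles have the same sign. In positive characteristic this
is not enough, as $J+J^\sharp$ can be a proper ideal in every degree;
see Example \ref{ex:proper}.

To prove Theorem \ref{thm:modular} we show that, in large degree, the
simple modules killed by both ideals fall into two classes which are
preserved by restriction and exchanged by the sign twist. This produces
an odd involution in the quotient algebra (Lemma \ref{lem:involution}),
and the existence of that element forces $f=0$. Theorem \ref{thm:zero}
rests on an inequality for the resolvents of Jucys--Murphy elements on
long cycles, Lemma \ref{lem:key}, which appears to be new.

\section{Symmetric groups and Specht modules}\noindent
We write $\Sym_S$ for the group of permutations of a finite set $S$,
and $\Sym_m$ when $S=\{1,\dots,m\}$. Permutations are composed from right
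to left, and modules are left modules. A \emph{word} is a sequence of
distinct letters. If $u=u_1\cdots u_r$ is a word, then $(u)$ is the cycle
$u_1\mapsto u_2\mapsto\cdots\mapsto u_r\mapsto u_1$. A \emph{long cycle}
in $\Sym_S$ is a cycle involving all of $S$. For $f\in k\Sym_S$ we let
$f(\sigma)$ be the coefficient of $\sigma$ in $f$.

A partition $\lambda\vdash m$ is identified with its diagram, and
$\lambda'$ is its transpose. The node $\gamma$ in row $i$ and column $j$
has \emph{content} $c(\gamma)=j-i$. The image of the content in $k$ is
the \emph{residue} of the node. The \emph{residue sequence} of a standard
tableau lists the residues of the nodes containing $1,2,\dots,m$. Let
$t_\lambda$ be the tableau obtained by numbering the nodes down the
successive columns.

We use the Specht modules $S^\lambda\subseteq M^\lambda$ and the simple
modules $D^\lambda$ of \cite{James}. Thus $S^\lambda$ is generated by the
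polytabloid $e_\lambda$ of $t_\lambda$, and for $p$-regular $\lambda$ the
module $D^\lambda$ is the quotient of $S^\lambda$ by the radical of its
bilinear form. If $p=0$, then $D^\lambda=S^\lambda$ for all $\lambda$.

For $i\in S$ put
\[
  X_i^S=\sum_{j\in S\setminus\{i\}}(i\ j).
\]
The elements $L_i=X_i^{\{1,\dots,i\}}$ are the Jucys--Murphy elements.

\begin{lem}[Murphy \cite{Murphy1}]\label{lem:JM}
Let $\lambda\vdash m$.

(a) The elements $L_1,\dots,L_m$ act on $S^\lambda$ by simultaneously
triangular matrices, whose sequences of diagonal entries are the residue
sequences of the standard $\lambda$-tableaux.

(b) The vector $e_\lambda$ is a common eigenvector of $L_1,\dots,L_m$,
and its eigenvalues form the residue sequence of $t_\lambda$.
\end{lem}

For (b), note that over $\Q$ both $e_\lambda$ and the seminormal basis
vector of $t_\lambda$ span the line on which the column group acts by the
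sign character. The eigenvalue equations therefore hold over $\Z$.

In characteristic zero, the restriction of $S^\lambda$ from $\Sym_S$ to
$\Sym_{S\setminus\{i\}}$ is the direct sum of the $S^{\lambda\setminus\rho}$,
where $\rho$ runs over the removable nodes, and $X_i^S$ acts on the
summand $S^{\lambda\setminus\rho}$ as the scalar $c(\rho)$. Put
$d_\lambda=\dim S^\lambda$, and for $\lambda\vdash m$ define rational
functions
\begin{equation}\label{eq:CK}
  C_\lambda(z)=\sum_{\gamma\in\lambda}\frac1{z-c(\gamma)},\qquad
  K_\lambda(z)=m\sum_{\rho\text{ removable}}
  \frac{d_{\lambda\setminus\rho}}{d_\lambda}\,\frac1{z-c(\rho)}.
\end{equation}
We need Kerov's formula for the cotransition measure, which is a
reformulation of the hook length formula.

\begin{lem}[Kerov \cite{Kerov}]\label{lem:Kerov}
With $\alpha$ and $\rho$ running over the addable and the removable nodes
of $\lambda$, respectively,
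\[
  z-K_\lambda(z)=\frac{\prod_\alpha(z-c(\alpha))}{\prod_\rho(z-c(\rho))}
  =z\prod_{\gamma\in\lambda}\Bigl(1-\frac1{(z-c(\gamma))^2}\Bigr).
\]
\end{lem}

The second equality holds because adding a node of content $c$
multiplies the quotient by $(z-c-1)(z-c+1)/(z-c)^2$.

\section{Two cell ideals}\noindent
Let $\sharp$ be the automorphism of the group algebra given by
$\sigma^\sharp=\sgn(\sigma)\sigma$. For $U\subseteq\{1,\dots,m\}$ put
\[
  x_U=\sum_{\pi\in\Sym_U}\pi,\qquad y_U=x_U^\sharp.
\]
Murphy's cellular basis $\{x_{st}\}$ of $\Z\Sym_m$ is indexed by the pairs
of standard tableaux of a common shape $\mu\vdash m$; see \cite{Murphy2}.
The element $x_{st}$ is the sum of the elements of the Young subgroup
$\Sym_\mu$, multiplied on each side by a permutation.

\begin{thm}[Doty--Nyman \cite{DN}]\label{thm:DN}
For $\lambda\vdash m$, the elements $x_{st}^\sharp$ whose shape is not
dominated by $\lambda'$ form a basis of the annihilator in $\Z\Sym_m$ of
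the permutation module $M_\Z^\lambda$.
\end{thm}

Take $\lambda'=(n,\dots,n,r)$ with $0\le r<n$. The shapes in the theorem
are then those with $\mu_1>n$. The corresponding basis elements are all
two-sided multiples of $y_{\{1,\dots,n+1\}}$, which is itself one of them
if $m>n$. Hence, over any field $k$, they span the ideal
\[
  J_m=\langle\, y_U : |U|=n+1\,\rangle\subseteq k\Sym_m.
\]
Its twist $J_m^\sharp$ is the cell ideal generated by the $x_U$ with
$|U|=n+1$. Set
\[
  A_m=k\Sym_m/(J_m+J_m^\sharp).
\]
We call a $k\Sym_m$-module \emph{bounded} if it is an $A_m$-module, that
is, if it is killed by $x_U$ and $y_U$ whenever $|U|=n+1$. This property
passes to subquotients, to restrictions to smaller symmetric groups, and
to tensor products with the sign module.

\begin{lem}\label{lem:rows}
Suppose that $D^\lambda$ is bounded and that
$D^\lambda\otimes\sgn\simeq D^\mu$. Then $\lambda$ and $\mu$ have at most
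$n$ rows.
\end{lem}

\begin{proof}
Let $y$ be the signed sum of the column group of $t_\lambda$. For
$g\in S^\lambda$ we have $yg=\langle g,e_\lambda\rangle e_\lambda$; see
\cite[\S4]{James}. The generator $e_\lambda$ is not in the radical of the
form, so $yD^\lambda\ne0$. If $\lambda$ had more than $n$ rows, $y$ would
lie in $J_m$. The same argument applies to the bounded module $D^\mu$.
\end{proof}

\section{Nil algebras}\noindent
By inclusion and exclusion, any ring which satisfies $a^n=0$ also
satisfies
\begin{equation}\label{eq:lin}
  \sum_{\pi\in\Sym_n}a_{\pi(1)}\cdots a_{\pi(n)}=0.
\end{equation}
The converse holds when $n!$ is invertible. Let $\NN_m$ be the abelian
group generated by the $m!$ words which use all the letters $1,\dots,m$,
subject to the relations
\begin{equation}\label{eq:rel}
  \sum_{\pi\in\Sym_n}u\,w_{\pi(1)}\cdots w_{\pi(n)}\,u'=0.
\end{equation}
Here the words $w_i$ are nonempty, while $u$ and $u'$ may be empty. Then
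$\NN_m\otimes k$ is the multilinear component of degree $m$ in the free
$k$-algebra satisfying \eqref{eq:lin}. Therefore
\begin{equation}\label{eq:Nm}
  \NN_m\otimes k=0\quad\text{if and only if}\quad m\ge N_p(n).
\end{equation}
Since $\NN_m$ is finitely generated, $\NN_m\otimes\F_p=0$ implies
$\NN_m\otimes\Q=0$. So Kuzmin's inequality gives
\begin{equation}\label{eq:lower}
  N_p(n)\ge N_0(n)\ge n(n+1)/2.
\end{equation}

The next lemma is a dual form of the link between nil algebras and
symmetric groups found by Razmyslov \cite{Raz} and Procesi
\cite{Procesi}.

\begin{lem}\label{lem:cycles}
If $2\le m\le N_p(n)$, then there is a nonzero linear combination
$f\in k\Sym_m$ of long cycles such that the left ideal $k\Sym_mf$ is a
bounded module.
\end{lem}

\begin{proof}
By \eqref{eq:Nm} there is a nonzero homomorphism
$\varphi\colon\NN_{m-1}\to k$. Put $f=\sum_w\varphi(w)\,(m\,w)$, the sum
being over the words which use all of $1,\dots,m-1$.

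Let $|U|=n+1$ and $\tau\in\Sym_m$. The coefficient of $\tau$ in $x_Uf$ is
$\sum_{\pi\in\Sym_U}f(\pi\tau)$. If some cycle of $\tau$ misses $U$, then
it is a cycle of every $\pi\tau$, and the sum is zero. Otherwise cut the
cycles of $\tau$ immediately before each letter of $U$. This produces
$n+1$ nonempty words. The elements of $\Sym_U\tau$ correspond to the ways
of joining these words end to end into cycles, and the long cycles
correspond to their $n!$ cyclic orders. Write the word containing $m$ as
$u'mu$, and call the others $w_1,\dots,w_n$. The sum is then
\[
  \sum_{\pi\in\Sym_n}\varphi(u\,w_{\pi(1)}\cdots w_{\pi(n)}\,u'),
\]
which vanishes by \eqref{eq:rel}. Thus $x_Uf=0$.

As $f^\sharp=(-1)^{m-1}f$, we also have $y_Uf=0$. Conjugation permutes the
$x_U$ and the $y_U$, so these elements kill all of $k\Sym_mf$.
\end{proof}

\section{The nilpotency index in the semisimple case}\noindent
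In this section $k=\R$, and group algebras carry the inner product for
which the permutations are orthonormal. Fix a real number $z>n$.

For a finite set $S$, let $\EE(S)$ be the sum of the simple components of
$\R\Sym_S$ belonging to the partitions with $\lambda_1\le n$. By Young's
rule, $\EE(S)$ is the set of elements $g$ with $x_Ug=0$ for all
$U\subseteq S$ of size $n+1$. Left multiplication by $X_i^S$ is
self-adjoint, and on $\EE(S)$ its eigenvalues are at most $n-1$. So
$(z-X_i^S)^{-1}$ is defined there. Let $C_S$ be the central element of
$\EE(S)$ which acts on the component of $\lambda$ as $C_\lambda(z)$. The
branching rule gives
\begin{equation}\label{eq:branch}
  C_S=C_{S\setminus\{i\}}+(z-X_i^S)^{-1}
\end{equation}
as operators of left multiplication on $\EE(S)$.

We first compare the resolvents for two consecutive symmetric groups. The
description of a Jucys--Murphy element by cosets which we use here also
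underlies the work of Biane \cite{Biane}.

\begin{lem}\label{lem:compress}
Let $S=T\sqcup\{*\}$, let $g_j\in\EE(T)$ for $j\in T$, and suppose that
$g=\sum_{j\in T}(*\ j)\,g_j$ lies in $\EE(S)$. Then
\[
  \bigl\langle g,(z-X_*^S)^{-1}g\bigr\rangle\ge
  \sum_{j\in T}\bigl\langle g_j,(z-X_j^T)^{-1}g_j\bigr\rangle.
\]
\end{lem}

\begin{proof}
The left ideal $E=\R\Sym_S\,\EE(T)$ is the orthogonal direct sum of
$\EE(T)$ and $E_0=\bigoplus_{j\in T}(*\ j)\,\EE(T)$. It is induced from
$\EE(T)$, so its constituents have first row of length at most $n+1$.
Hence the eigenvalues of $X_*^S$ on $E$ are at most $n$, and $B=z-X_*^S$
is positive definite on $E$.

For distinct $j,l\in T$ we have $(*\ l)(*\ j)=(*\ j)(j\ l)$. Therefore
\[
  X_*^S\,(*\ j)=1+(*\ j)\,X_j^T.
\]
It follows that the compression $B_0$ of $B$ to $E_0$ sends $(*\ j)g'$ to
$(*\ j)(z-X_j^T)g'$. The right side of the asserted inequality is thus
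$\langle g,B_0^{-1}g\rangle$. Finally,
\begin{align*}
  \langle g,B^{-1}g\rangle
  &=\max_{e\in E}\,\bigl(2\langle g,e\rangle-\langle e,Be\rangle\bigr)\\
  &\ge\max_{e\in E_0}\,\bigl(2\langle g,e\rangle-\langle e,Be\rangle\bigr)
  =\langle g,B_0^{-1}g\rangle. \qedhere
\end{align*}
\end{proof}

Of the two functions in \eqref{eq:CK}, the first records the contents of
all the nodes and the second those of the removable nodes. For a
combination of long cycles, the second is on average at least as large as
the first.

\begin{lem}\label{lem:key}
Let $f\in\EE(\{1,\dots,m\})$ be a linear combination of long cycles, and
let $\omega_\lambda$ be the squared norm of its $\lambda$-component. Then
\[
  \sum_\lambda\omega_\lambda C_\lambda(z)\le
  \sum_\lambda\omega_\lambda K_\lambda(z),
\]
the sums being over the $\lambda\vdash m$ with $\lambda_1\le n$.
\end{lem}

\begin{proof}
Let $v$ be a nonempty word in the letters $1,\dots,m$. Let $T$ be the set
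of letters which do not occur in $v$, and put $S=T\sqcup\{*\}$. We
contract $v$ to the single letter $*$ by setting
\[
  f_v=\sum_u f\bigl((vu)\bigr)\,(*\,u)\in\R\Sym_S,
\]
where $u$ runs over the orderings of $T$. Write $f_v[j]$ for the result of
renaming $*$ as $j$.

Suppose that $T$ is nonempty. We have $(*\,u'j)=(ju')(*\ j)$ and
$(*\,ju')=(*\ j)(ju')$. Sorting the words $u$ first by their last letter
and then by their first letter, we obtain two expansions
\begin{align}
  f_v&=\sum_{j\in T}f_{jv}[j]\,(*\ j), \label{eq:last}\\
  f_v&=\sum_{j\in T}(*\ j)\,f_{vj}[j]. \label{eq:first}
\end{align}
The terms of \eqref{eq:last} are supported on distinct cosets
$\Sym_T(*\ j)$. So if $U\subseteq T$ and $x_Uf_v=0$, then
$x_Uf_{jv}[j]=0$ for every $j\in T$. For a one-letter word $i$ we have
$f_i[i]=f$. By induction on the length of $v$, it follows that
$f_v\in\EE(S)$ for every $v$.

For $1\le r\le m$ define
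\[
  a_r=\sum_v\langle f_v,C_Sf_v\rangle,\qquad
  b_r=\sum_v\bigl\langle f_v,(z-X_*^S)^{-1}f_v\bigr\rangle,
\]
where $v$ runs over all words of length $m-r+1$, so that $|S|=r$. Clearly
$a_1=b_1$. Let $r\ge2$. Each word of length $m-r+2$ occurs exactly once in
the form $jv$ and exactly once in the form $vj$. By \eqref{eq:last},
\[
  \langle f_v,C_Tf_v\rangle=
  \sum_{j\in T}\bigl\langle f_{jv}[j],\,C_Tf_{jv}[j]\bigr\rangle,
\]
and so \eqref{eq:branch} gives $a_r=a_{r-1}+b_r$. Lemma
\ref{lem:compress}, applied to \eqref{eq:first}, gives $b_r\ge b_{r-1}$.
Hence
\[
  a_m=b_1+\cdots+b_m\le m\,b_m.
\]

It remains to identify the two sides. We have
$a_m=m\sum_\lambda\omega_\lambda C_\lambda(z)$. Moreover
$b_m=\langle f,Kf\rangle$, where
$K=\sum_{i=1}^m(z-X_i^{\{1,\dots,m\}})^{-1}$. The operator $K$ commutes
with $\Sym_m$, so it acts on $S^\lambda$ as a scalar. Taking the trace
shows that this scalar is $K_\lambda(z)$.
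\end{proof}

The constant in our bound is defined as follows. The function
$1/t-2/(t-\log(1-t))$ extends continuously to $[0,1]$. For $0\le\eta\le1$
put
\begin{equation}\label{eq:kappa}
  \Phi(\eta)=\eta\,\exp\Bigl(-\int_0^\eta
  \Bigl(\frac1t-\frac2{t-\log(1-t)}\Bigr)dt\Bigr),\qquad \kappa=\Phi(1).
\end{equation}

\begin{thm}\label{thm:zero}
We have $N_0(n)\le\kappa(n+1)^2$ and $N_0(n)\le(4n^2+1)/5$.
\end{thm}

\begin{proof}
Let $m=N_0(n)$, take $f$ of norm 1 as in Lemma \ref{lem:cycles}, and define
$\omega_\lambda$ as in Lemma \ref{lem:key}. By Lemma \ref{lem:rows}, the
$\omega_\lambda$ form a probability distribution on the partitions of $m$
inside the $n\times n$ square. All contents which occur below therefore
lie in $[1-n,n-1]$.

For $z>n$ put
\[
  F(z)=\sum_\lambda\omega_\lambda C_\lambda(z),\qquad
  \eta(z)=\frac{F(z)}z,\qquad
  \theta(z)=1-\frac1{(z-n+1)^2}.
\]
Then $0<\theta<1$. Since $\log(1-t)\ge-t/(1-t)$ for $0\le t<1$, each
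content $c$ satisfies $\log(1-(z-c)^{-2})\ge-(z-c)^{-2}/\theta$. Lemmas
\ref{lem:key} and \ref{lem:Kerov}, followed by the convexity of the
exponential function, now give
\[
  1-\eta\ \ge\ \sum_\lambda\omega_\lambda\prod_{\gamma\in\lambda}
  \Bigl(1-\frac1{(z-c(\gamma))^2}\Bigr)
  \ \ge\ \sum_\lambda\omega_\lambda\, e^{C_\lambda'(z)/\theta}
  \ \ge\ e^{F'(z)/\theta}.
\]
Hence $0<\eta<1$ and $F'\le\theta\log(1-\eta)$. Consequently
\[
  z\eta'=F'-\eta\le-\theta\,\bigl(\eta-\log(1-\eta)\bigr).
\]
By \eqref{eq:kappa}, the logarithmic derivative of $\Phi$ at $\eta$ is
$2/(\eta-\log(1-\eta))$. In particular $\Phi$ is increasing, and
\[
  \frac{d}{dz}\log\bigl(z^2\Phi(\eta(z))\bigr)\le\frac{2-2\theta}z
  =\frac2{z(z-n+1)^2}.
\]
The substitution $s=1/(z-n+1)$ yields
\[
  \int_n^\infty\frac{dz}{z(z-n+1)^2}=\int_0^1\frac{s\,ds}{1+(n-1)s}
  \le\int_0^1\frac{ds}{n+1-s}=\log\frac{n+1}n,
\]
where we have used $2s-s^2\le1$. As $z\to\infty$ we have
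$z^2\eta(z)\to m$, and hence $z^2\Phi(\eta(z))\to m$. Integrating from any
$z_0>n$ to infinity, we find
\[
  m\le z_0^2\,\Phi(\eta(z_0))\Bigl(\frac{n+1}n\Bigr)^2
  \le\kappa\,z_0^2\Bigl(\frac{n+1}n\Bigr)^2 .
\]
Letting $z_0\to n$ proves the first bound.

For the second bound, write
$\sum_\lambda\omega_\lambda K_\lambda(z)=m\int(z-c)^{-1}d\nu(c)$, where
$\nu$ is a probability measure on $[1-n,n-1]$. Since $f^\sharp=\pm f$ we
have $\omega_\lambda=\omega_{\lambda'}$, so $\nu$ is symmetric about 0, and
so is the averaged distribution of all contents. Put
\[
  \beta=\int c^2\,d\nu(c),\qquad
  P=\sum_\lambda\omega_\lambda\sum_{\gamma\in\lambda}c(\gamma)^2.
\]
Comparing the coefficients of $z^{-3}$ in Lemma \ref{lem:Kerov} gives
$m\beta=3P-\binom m2$. The two sides of Lemma \ref{lem:key} have
expansions beginning $m/z+P/z^3$ and $m/z+m\beta/z^3$, so $P\le m\beta$.
Together these imply $\beta\ge(m-1)/4$. On the other hand, Lemma
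\ref{lem:Kerov} shows that $K_\lambda(n)\le n$. By symmetry and convexity,
\[
  n\ge m\int\frac{n}{n^2-c^2}\,d\nu(c)\ge\frac{mn}{n^2-\beta}.
\]
Thus $n^2\ge m+\beta\ge(5m-1)/4$.
\end{proof}

\begin{rmk}
Numerical integration gives $\kappa\approx0.703$. The inequality
$\kappa<5/7$ can be checked by hand. On $[0,1)$ we have
\[
  -\log(1-t)\ge\frac{6t-3t^2}{6-6t+t^2},
\]
since the difference vanishes at 0 and has derivative
$t^4/((1-t)(6-6t+t^2)^2)$. Therefore
\[
  -\log\kappa\ge\int_0^1\frac{(3-t)\,dt}{12-9t+t^2}
  =\frac{\log3}2-\frac3{2\sqrt{33}}\log\frac{15+\sqrt{33}}{15-\sqrt{33}}
  >0.338,
\]
while $\log(7/5)<0.337$.
\end{rmk}

\section{The Mullineux map}\noindent
In this section and the next, $k=\F_p$ with $p>n$. As $n\ge2$, the prime
$p$ is odd, and we write
\[
  p=2h+1.
\]
All partitions considered have fewer than $p$ rows, so they are
$p$-regular. Call $(\lambda,\mu)$ a \emph{Mullineux pair} if
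$D^\lambda\otimes\sgn\simeq D^\mu$.

The \emph{rim} of $\lambda$ consists of the nodes $(i,j)\in\lambda$ with
$(i+1,j+1)\notin\lambda$, ordered from top right to bottom left. The
\emph{$p$-rim} is a union of segments. The first segment consists of the
first $p$ nodes of the rim. Each further segment consists of $p$
consecutive rim nodes, starting at the end of the row below that in which
the previous segment stopped. The process ends with a segment which meets
the last row. This last segment is allowed to have fewer than $p$ nodes if
the rim runs out. Let $e(\lambda)$ be the size of the $p$-rim, and let
$\lambda^-$ be the partition which remains after its removal.

The following description of the sign twist was conjectured by Mullineux
\cite{Mullineux}.

\begin{thm}[Ford--Kleshchev \cite{FK}]\label{thm:FK}
Let $(\lambda,\mu)$ be a Mullineux pair of nonempty partitions, with $r$
and $s$ rows respectively. Then $e(\lambda)=e(\mu)$. If $e$ denotes this
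number, then
\[
  r+s=\begin{cases}e&\text{if $p$ divides $e$},\\
  e+1&\text{otherwise.}\end{cases}
\]
Moreover, $(\lambda^-,\mu^-)$ is a Mullineux pair.
\end{thm}

We shall use three immediate consequences of the definition of the
$p$-rim:

(R1) \quad every nonempty row of $\lambda$ loses a node in passing to
$\lambda^-$;

(R2) \quad $\lambda_i^-\ge\lambda_{i+1}-1$ for all $i$;

(R3) \quad if $p\nmid e(\lambda)$, then the last segment runs to the end of
the rim, so $\lambda^-$ has fewer rows than $\lambda$.

\noindent
Call a partition $\lambda$ with at most $n$ rows \emph{tall} if
\[
  \lambda_{h+1}\ge\max(1,n-h).
\]

\begin{lem}\label{lem:notboth}
The two members of a Mullineux pair cannot both be tall.
\end{lem}

\begin{proof}
We prove that there is no Mullineux pair $(\lambda,\mu)$, with $r<p$ and
$s<p$ rows, such that
\begin{equation}\label{eq:both}
  \lambda_{h+1}\ge\max(1,s-h),\qquad \mu_{h+1}\ge\max(1,r-h).
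\end{equation}
This suffices, since two tall partitions would satisfy \eqref{eq:both}.

Take a counterexample of least size. Then $r,s\ge h+1$, so
$p+1\le r+s\le2p-2$. Theorem \ref{thm:FK} forces $p<e<2p$ and $e=r+s-1$.
Thus the $p$-rim of $\lambda$ has two segments. If the first stops in row
$t$, then $t<r$, and the second consists of all the $\lambda_{t+1}+r-t-1$
rim nodes below row $t$. Equating $r+s-1$ with $p+\lambda_{t+1}+r-t-1$, we
get
\[
  \lambda_{t+1}=s-p+t.
\]
If $t\le h$, then $\lambda_{h+1}\le\lambda_{t+1}\le s-h-1$, contrary to
\eqref{eq:both}. So $t\ge h+1$. It follows that $r\ge h+2$ and
$\lambda_{h+2}\ge\lambda_{t+1}\ge s-h$. By (R2),
$\lambda^-_{h+1}\ge s-1-h$. In the same way, $s\ge h+2$ and
$\mu^-_{h+1}\ge r-1-h$.

Both $s-1-h$ and $r-1-h$ are therefore positive. By (R3), $\lambda^-$ and
$\mu^-$ have at most $r-1$ and $s-1$ rows. Hence $(\lambda^-,\mu^-)$ is a
smaller counterexample, which is a contradiction.
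\end{proof}

\begin{lem}\label{lem:small}
Let $(\lambda,\mu)$ be a Mullineux pair of partitions of $m$, each with at
most $n$ rows, and suppose that neither is tall. Then $m\le n^2$, and the
inequality is strict if $n>h$.
\end{lem}

\begin{proof}
We prove the following statement by induction on $l$, for $0\le l<p$. If
the members of a Mullineux pair of partitions of $m$ have at most $l$
rows, and
\[
  \lambda_{h+1},\ \mu_{h+1}\le\max(0,l-h-1),
\]
then $m\le l^2$, with strict inequality if $l>h$. We may assume that
$m>0$, so that $l\ge1$. Let $r$, $s$, $e$ be as in Theorem \ref{thm:FK}.

Suppose that $p\nmid e$. Then $e=r+s-1\le2l-1$. By (R1) and (R3), the pair
$(\lambda^-,\mu^-)$ satisfies the hypotheses for $l-1$. Hence
\[
  m\le 2l-1+(l-1)^2=l^2.
\]
If $l>h+1$, the inequality is strict by induction. If $l=h+1$, it is
strict because $e\ne p=2l-1$.

Suppose that $p\mid e$. Then $e=r+s=p$, and by symmetry we may take
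$r\ge h+1$. In particular $l>h$. The $p$-rim of $\lambda$ is a single
segment. It contains the last node of row $h+1$, which is node number
$\lambda_1-\lambda_{h+1}+h+1$ of the rim. This number is thus at most $p$,
and so $\lambda_1\le\lambda_{h+1}+h\le l-1$. Hence $m\le l(l-1)<l^2$.
\end{proof}

The next lemma uses Murphy's triangularity to control all the composition
factors of a restriction.

\begin{lem}\label{lem:restrict}
Assume that $n>h$. Let $\lambda\vdash m$ and $\nu\vdash m'$ have at most
$n$ rows, where $m'\le m$, and suppose that $D^\nu$ is a composition factor
of the restriction of $D^\lambda$ to $\Sym_{m'}$. If $\nu$ is tall, then so
is $\lambda$.
\end{lem}

\begin{proof}
The image of $e_\nu$ in $D^\nu$ is nonzero, and $D^\nu$ is a subquotient of
the restriction of $S^\lambda$. By Lemma \ref{lem:JM}, there is a standard
$\lambda$-tableau $t$ whose residue sequence begins with that of $t_\nu$.

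We claim that the entries of any one column of $t_\nu$ lie in distinct rows
of $t$. These entries are consecutive integers, so if two of them shared a
row of $t$, then two of them, say $i$ and $i+d$, would be adjacent in that
row. The residue of $i+d$ would exceed that of $i$ by 1. In $t_\nu$ it is
smaller by $d$. This is impossible, since $1\le d\le n-1\le p-2$.

Put $b=n-h$, so that $1\le b\le h$. The entries of the first $b$ columns of
$t_\nu$ form an initial segment of $1,\dots,m'$. In $t$ they fill the
diagram of a partition $\xi\subseteq\lambda$, and $\xi_1\le b$ by the claim.

Let $c=b-h-1=n-p$. As $\nu$ is tall, its first $b$ columns contain the $b$
nodes $(j-c,j)$, $1\le j\le b$, all of content $c$. So $\xi$ has at least
$b$ nodes whose content is congruent to $c$ modulo $p$. The contents of
$\xi$ lie in $[1-n,b-1]$, whereas $c+p=n>b-1$ and $c-p=n-2p<1-n$. These
nodes of $\xi$ therefore have content exactly $c$. Hence $\xi$ contains the
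$b$th node of that diagonal, which is $(h+1,b)$, and $\lambda$ is tall.
\end{proof}

\section{The nilpotency index in the modular case}\noindent
An element of a group algebra is called \emph{odd} if it is a linear
combination of odd permutations.

\begin{lem}\label{lem:involution}
Assume that $n<p<2n$, and let $m=2n^2+1$. There is an element
$\zeta\in A_m$ with $\zeta^2=1$ which, for every
$B\subseteq\{1,\dots,m\}$ of size $n^2$, is the image of an odd element
$\zeta_B\in k\Sym_B$.
\end{lem}

\begin{proof}
Put $a=n^2$, and note that $n>h$. Let $D=D^\lambda$ be a bounded simple
module for $\Sym_a$ or $\Sym_m$. Set $\epsilon(D)=1$ if $\lambda$ is tall,
and $\epsilon(D)=-1$ otherwise. Lemmas \ref{lem:rows}, \ref{lem:notboth} and
\ref{lem:small} show that
\begin{equation}\label{eq:flip}
  \epsilon(D\otimes\sgn)=-\epsilon(D).
\end{equation}
If $D$ is a simple $A_m$-module and $D'$ is a composition factor of its
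restriction to $\Sym_a$, then
\begin{equation}\label{eq:same}
  \epsilon(D')=\epsilon(D).
\end{equation}
Indeed, when $\epsilon(D')=1$ this is Lemma \ref{lem:restrict}. When
$\epsilon(D')=-1$ we apply that lemma to the sign twists and use
\eqref{eq:flip}.

By Wedderburn's theorem there is an element $g\in k\Sym_a$ which acts on
each bounded simple module $D'$ as the scalar $\epsilon(D')$. By
\eqref{eq:flip}, the odd element $g_1=(g-g^\sharp)/2$ has the same property.
The image of $g_1^2-1$ lies in the radical of $A_a$. So if $q$ is a
sufficiently large power of $p$, then $g_1^{2q}-1=(g_1^2-1)^q$ vanishes in
$A_a$. As $q$ is odd, the element $\zeta_0=g_1^q$ is odd and acts on each
$D'$ as $\epsilon(D')$.

For $|B|=a$, let $\zeta_B\in k\Sym_B$ correspond to $\zeta_0$ under the
increasing bijection $\{1,\dots,a\}\to B$. Then $\zeta_B^2=1$ in $A_m$. By
\eqref{eq:same}, the only eigenvalue of $\zeta_B$ on a simple $A_m$-module
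$D$ is $\epsilon(D)$. An involution is diagonalizable in odd
characteristic, so $\zeta_B$ acts on $D$ as this scalar.

If $B$ and $B'$ are disjoint, then $\zeta_B$ and $\zeta_{B'}$ commute. Hence
$(1-\zeta_B\zeta_{B'})/2$ is an idempotent of $A_m$ which kills every simple
module. It must be zero, and so $\zeta_B=\zeta_{B'}$ in $A_m$.

Two $a$-subsets which differ by the exchange of one letter are both
disjoint from the complement of their union, and that complement has $a$
elements because $m=2a+1$. Any two $a$-subsets are linked by such
exchanges. So all the $\zeta_B$ have the same image $\zeta$ in $A_m$.
\end{proof}

\begin{thm}\label{thm:modular}
For every prime $p>n$ we have
\[
  n(n+1)/2\le N_p(n)\le2n^2.
\]
If $p>2n$, then $N_p(n)\le n^2$.
\end{thm}

\begin{proof}
The lower bound is \eqref{eq:lower}.

Suppose first that $p>2n$. Then $n\le h$, so no partition with at most $n$
rows is tall. By Lemmas \ref{lem:rows} and \ref{lem:small}, there is no
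nonzero bounded module for $\Sym_{n^2+1}$. Lemma \ref{lem:cycles} gives
$N_p(n)\le n^2$.

Now suppose that $n<p<2n$ and that $N_p(n)\ge m$, where $m=2n^2+1$. Take
$f$ as in Lemma \ref{lem:cycles} and $\zeta$ as in Lemma
\ref{lem:involution}. Since $k\Sym_mf$ is an $A_m$-module, the element
$g=\zeta f$ of $k\Sym_m$ is defined, and $g=\zeta_Bf$ for every $B$ of size
$n^2$. We show that all its coefficients vanish.

If $\tau$ is a long cycle, then $g(\tau)=0$, because $\zeta_B$ is odd and $f$
is supported on permutations having the same sign as $\tau$.

If $\tau$ is not a long cycle, let $Y$ be the complement of a shortest cycle
of $\tau$. This is a proper $\tau$-stable subset with more than $n^2$
elements. Choose $B\subseteq Y$. Then
\[
  g(\tau)=\sum_{\pi\in\Sym_B}\zeta_B(\pi)\,f(\pi^{-1}\tau).
\]
Each $\pi^{-1}\tau$ stabilizes $Y$ and so is not a long cycle. Again
$g(\tau)=0$.

Thus $g=0$, and $f=\zeta^2f=\zeta g=0$, contrary to the choice of $f$. Hence
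$N_p(n)\le2n^2$.
\end{proof}

\begin{ex}\label{ex:proper}
Let $n=p-1$. If $|U|=p$, then $x_U$ acts on the trivial module as $p!=0$,
and $y_U$ also acts as zero. So the trivial and sign modules are bounded,
and $A_m\ne0$ for every $m$. No argument which uses only the vanishing of
$A_m$ can bound $N_p(n)$ in this case. The element $\zeta$ separates the two
modules: it acts as $-1$ on the trivial module and as $1$ on the sign
module.
\end{ex}

\section{Applications}\noindent
Because the bound in Theorem \ref{thm:modular} does not depend on $p$, it
extends from algebras to rings.

\begin{cor}
Let $R$ be an associative ring in which $a^n=0$ for all $a\in R$.

(a) If $R$ has no additive $p$-torsion for primes $p\le n$, then
$R^{2n^2}=0$.

(b) If $R$ has no additive $p$-torsion for primes $p<2n$, then $R^{n^2}=0$.
\end{cor}

\begin{proof}
Let $m=2n^2$. By Theorem \ref{thm:modular} and \eqref{eq:Nm}, we have
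$\NN_m\otimes\F_p=0$ for all primes $p>n$. Hence $\NN_m$ is finite, and its
order involves only primes $p\le n$. Any $a_1,\dots,a_m\in R$ define a
homomorphism $\NN_m\to R$ by substitution, and under the hypothesis of (a)
it must be zero. The proof of (b) is the same, with $m=n^2$.
\end{proof}

Our second application concerns the invariants of matrices. The passage
from nil algebras to invariants is that of \cite{Procesi,Raz}. In
contrast to the bound of \cite{DM}, which holds in every characteristic,
the bounds below do not involve the number of matrices.

\begin{cor}
Let $k$ be an infinite field of characteristic $p$, and let $d\ge1$. The
algebra of polynomial invariants of $d$-tuples of $n\times n$ matrices under
simultaneous conjugation is generated by the traces of products of at most
$N$ of the matrices, where
\[
  N=\begin{cases}
  \min\bigl(\kappa(n+1)^2,\ (4n^2+1)/5\bigr)&\text{if $p=0$},\\
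  n^2&\text{if $p>2n$},\\
  2n^2&\text{if $n<p<2n$}.
  \end{cases}
\]
\end{cor}

\begin{proof}
By a theorem of Donkin \cite{Donkin}, the invariants are generated by the
coefficients of the characteristic polynomials of products of the matrices.
Since $n!$ is invertible, Newton's identities express these in terms of
traces of products.

The polarized Cayley--Hamilton identity writes the left side of
\eqref{eq:lin}, evaluated on $n\times n$ matrices, as a sum of terms each of
which has the trace of a nonempty product as a factor. By \eqref{eq:Nm}, any
product of $N_p(n)$ matrices is also a sum of such terms. Multiply it by a
further nonempty product and take the trace. This expresses the trace of
any product of more than $N_p(n)$ matrices as a polynomial in traces of
shorter products. Theorems \ref{thm:zero} and \ref{thm:modular} complete the
proof.
\end{proof}

\end{document}
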